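\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Question}[The]{Question}
\newtheorem{Def}[The]{Definition}
\newtheorem{Fact}[The]{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\Large\bf Compact Complex Manifolds without the Positive Volume Property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Guedj and Lu asked whether the Monge-Amp\`ere volumes $\int_X(\omega+\ddb\varphi)^n$ of a compact Hermitian manifold always stay away from zero. We answer this negatively in every dimension $n\geq 3$. The infimum vanishes on every compact complex parallelisable manifold other than a torus, and on the suspension of every automorphism of positive entropy of a compact K\"ahler manifold. It also vanishes on a simply connected threefold and on a balanced $\partial\bar\partial$-threefold with trivial canonical bundle. The proof shows that a positive infimum limits the growth of the area of certain non-compact hypersurfaces. On nilmanifolds, the amount by which this limit is exceeded is measured by Popovici's trace function $f_\omega$.}

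\vspace{2ex}

\section{Introduction}\label{section:Introduction}

Much of pluripotential theory on a compact K\"ahler manifold rests on the fact that all the metrics in a K\"ahler class have the same volume. This fails for general Hermitian metrics, and one would like to know how badly.

Let $X$ be a compact connected complex manifold with $\dim_\C X=n$ and let $\omega$ be a Hermitian metric on $X$. Put $\omega_\varphi:=\omega+\ddb\varphi$. Following Guedj and Lu [GL22], consider
$$v_-(\omega):=\inf_\varphi\int_X\omega_\varphi^n \hspace{5ex}\mbox{and}\hspace{5ex} v_+(\omega):=\sup_\varphi\int_X\omega_\varphi^n,$$
where $\varphi$ ranges over the $C^\infty$ real functions such that $\omega_\varphi>0$. In the terminology of [BGL25], $X$ has the {\bf positive volume property} if $v_-(\omega)>0$ and the {\bf bounded mass property} if $v_+(\omega)<+\infty$. Both conditions are independent of $\omega$ and bimeromorphically invariant ([GL22]). The former is known to hold when:

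\vspace{1ex}

$\cdot$ $n\leq 2$, thanks to the existence of Gauduchon metrics (see [Gau77]);

\vspace{1ex}

$\cdot$ some metric satisfies $\partial\bar\partial\omega=0$ and $\partial\bar\partial\omega^2=0$ (see [GL10]);

\vspace{1ex}

$\cdot$ $X$ is bimeromorphic to a compact K\"ahler manifold (see [GL22]);

\vspace{1ex}

$\cdot$ $n=3$ and some metric satisfies $\ddb\omega\leq 0$ (see [AGL23]).

\vspace{1ex}

\noindent Lower volume bounds of this kind enter the uniform estimates for Hermitian Monge-Amp\`ere equations in [GL23] and the theory of volumes of Bott-Chern classes in [BGL25]. The following problem goes back to [GL22] and is taken up in [AGL23] and [BGL25].

\begin{Question}\label{Question:PVP} Does every compact complex manifold have the positive volume property?
\end{Question}

For the bounded mass property, Xia and Zhang [XZ26] have recently given a counterexample, a Hopf threefold. That manifold falls under the last case above, so it does have the positive volume property. We know of no earlier example with $v_-(\omega)=0$.

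\vspace{2ex}

We write $\eta_p:=\eta^p/p!$ for the divided powers of a $(1,\,1)$-form $\eta$. We recall a construction of Popovici [Pop22]. When $n\geq 3$, he defines a $(1,\,1)$-form $\rho_\omega$ by $\ddb\omega_{n-2}=\omega_{n-2}\wedge\rho_\omega$ and obtains the splitting
\begin{equation}\label{eqn:splitting}\ddb\omega_{n-2}=\frac{f_\omega}{n-1}\,\omega_{n-1}-\star\rho_\omega, \hspace{5ex}\mbox{where}\hspace{2ex} f_\omega:=\frac{\omega\wedge\ddb\omega_{n-2}}{\omega_n}.\end{equation}
His rigidity results come from controlling a semi-definite form through its trace, and the trace through Gauduchon's theory. He also finds that $f_\omega$ equals $1$, $2$ and $3$ on the Iwasawa manifold, the Nakamura manifolds and the $5$-dimensional Iwasawa manifold, respectively.

These three examples are {\it complex parallelisable}, meaning that their holomorphic tangent bundles are trivial. We call a metric on such a manifold {\it invariant} if it has constant coefficients in a global holomorphic frame. Our main result answers Question \ref{Question:PVP} and shows that, in this class, the function $f_\omega$ decides the matter.

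\begin{The}\label{The:parallelisable} Let $X$ be a compact connected {\bf complex parallelisable} manifold with $\dim_\C X=n\geq 3$ and let $\omega$ be an invariant metric on $X$.

\vspace{1ex}

(i)\, The following conditions are equivalent:
$$X \mbox{ has the {\bf positive volume property}}\iff f_\omega\equiv 0\iff X \mbox{ is a {\bf torus}}.$$

(ii)\, Suppose that $X$ is not a torus. If $Z$ is an $n$-dimensional compact complex manifold admitting a dominant meromorphic map $X\dashrightarrow Z$, then $v_-(\omega_Z)=0$ for every Hermitian metric $\omega_Z$ on $Z$.
\end{The}

In particular, the products of the Iwasawa manifold with tori are counterexamples in every dimension $n\geq 3$.

A second family comes from dynamics. Let $\sigma$ be an automorphism of a compact connected complex manifold $Y$ and let $\tau\in\C\setminus\R$. The {\it suspension} of $\sigma$ (see e.g. [Tos15]) is the quotient of $\C\times Y$ by the identifications
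\begin{equation}\label{eqn:suspension}(z+1,\,y)\sim(z,\,\sigma(y)) \hspace{4ex}\mbox{and}\hspace{4ex} (z+\tau,\,y)\sim(z,\,y).\end{equation}

\begin{The}\label{The:suspension} If $Y$ is {\bf K\"ahler} and $\sigma$ has {\bf positive topological entropy}, the suspension of $\sigma$ does not have the positive volume property.
\end{The}

This is deduced from Theorem \ref{The:flows}, which constrains every holomorphic flow on every manifold with $v_-(\omega)>0$. Taken together, these results show that several standard K\"ahler-like hypotheses do not restore the property.

\begin{Cor}\label{Cor:examples} There are compact complex threefolds without the positive volume property of each of the following two kinds:

\vspace{1ex}

(a)\, {\bf simply connected};

\vspace{1ex}

(b)\, {\bf balanced}, satisfying the {\bf $\partial\bar\partial$-lemma} and the {\bf bounded mass property}, and having {\bf trivial canonical bundle}.
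\end{Cor}

\vspace{1ex}

We do not construct potentials of small volume directly. In $\S$\ref{section:area}, we assume that $v_-(\omega)>0$ and proceed in three steps. First, a Monge-Ampère equation provides a potential of depth about $L^{1/n}$ on the $e^{-L}$-neighbourhood of a small piece of hypersurface. Second, this depth propagates along entire curves of bounded speed, up to a distance $R$ with $R^2\log R\approx L^{1/n}$. Third, the trace of $\omega_\varphi$ with respect to a Gauduchon metric has a fixed integral, and this bounds the area of the hypersurface so swept out by
$$C\,R^{2n-2}(\log R)^n.$$
Up to the logarithm, this is the growth of a hyperplane in a flat torus.

In $\S$\ref{section:flows}, we apply the bound to flows. In $\S$\ref{section:parallelisable}, we apply it to the images of hyperplanes under the exponential map of a nilpotent Lie group. There, the semi-positive form $\ddb\omega_{n-2}$ of (\ref{eqn:splitting}) contributes a term of order $R^{2n}$ to the area. To keep the sheets of the hypersurface apart in $X$ we must average over all the hyperplanes, and averaging replaces this form by its trace $f_\omega$. Examples and consequences are given in $\S$\ref{section:applications}, and the analytic results that we quote are stated in the Appendix.

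The first step is a variant of the comparison of capacities of Alexander and Taylor [AT84]. The overall scheme, namely an auxiliary function, a Schwarz lemma and a bound on zeros, is familiar from transcendence theory (cf. [Bom70]).

\section{Positive volume and the area of hypersurfaces}\label{section:area}

Let $(X,\,\omega)$ be a compact connected Hermitian manifold with $\dim_\C X=n\geq 2$. By a {\it normalised potential} we mean a quasi-plurisubharmonic function $\varphi$ on $X$, not necessarily smooth, such that $\omega_\varphi\geq 0$ and $\sup_X\varphi=0$.

On $\C^n$, we put $\beta:=\ddb|v|^2$. Balls $B(v,\,r)$ and distances are Euclidean, and $E^\delta$ is the open $\delta$-neighbourhood of a set $E$. Hyperplanes are complex and affine. The unit disc is denoted by $\D$.

\subsection{Definitions and general properties}\label{subsection:deep}

A {\it chart} will be a holomorphic embedding $F$ into $X$ of a neighbourhood of $\overline{B(0,\,5)}\subset\C^n$.

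\begin{Def}\label{Def:deep} A chart $F$ is said to be {\bf deep} if there is a constant $c\in(0,\,1]$ with the following property. For every hyperplane $H\subset\C^n$ and every $L\geq 1$, some normalised potential $\varphi$ satisfies
$$\varphi(F(v))\leq -c\,L^{1/n}+\frac{1}{c} \hspace{4ex}\mbox{whenever}\hspace{2ex} |v|<1 \hspace{1ex}\mbox{and}\hspace{1ex} \dist(v,\,H)<e^{-L}.$$
\end{Def}

This does not depend on the metric. Indeed, if $\omega\leq A\,\omega'$ and $\varphi$ is a normalised potential for $\omega$, then $\varphi/A$ is one for $\omega'$.

\begin{Prop}\label{Prop:deep} If $v_-(\omega)>0$, every chart is {\bf deep}.
\end{Prop}

\noindent {\it Proof.} Write $H=\{\ell=b\}$, with $\ell$ a linear form of norm $1$, and put $r:=e^{-L}$. We may assume that $|b|<2$, since otherwise the condition is empty. Let $\lambda$ be the Lebesgue measure and let
$$S:=\{v\in B(0,\,3)\,\mid\,|\ell(v)-b|<2r\}.$$
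Choose a $C^\infty$ volume form $\mu>0$ on $X$ with $\int_X\mu=1$ and $F^\star\mu\geq\lambda/(2\lambda(S))$ on $S$. By Fact \ref{Fact:TW}, there is a smooth normalised potential $\varphi$ such that $\omega_\varphi>0$ and $\omega_\varphi^n=V\mu$ for some constant $V$. Integrating, we see that $V\geq v_-(\omega)$.

Fix $A>0$ such that $F^\star\omega\leq A\beta$ on $B(0,\,5)$. On this ball, the function $u:=\varphi\circ F+A(|v|^2-25)$ is negative and satisfies $\ddb u\geq F^\star\omega_\varphi>0$.

Let $v$ be a point with $|v|<1$ and $\dist(v,\,H)<r$, and put $M:=-u(v)>0$. In unitary coordinates $(z',\,z_n)$ with $z_n=\ell$, consider the cylinder
$$Q:=v+\{|z'|<1,\,|z_n|<r\}.$$
Then $Q\subset S$ and $\lambda(Q)\geq 9^{1-n}\lambda(S)/4$. By the mean value inequality, the mean of $-u$ on $Q$ is at most $M$. Hence $u>-2M$ on at least half of $Q$. The bounded plurisubharmonic function $w:=\max(u,\,-2M)$ equals $u$ on the open set $\{u>-2M\}$, so
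\begin{equation}\label{eqn:mass-lower}\int_S(\ddb w)^n\geq V\,\frac{\lambda(Q)}{4\,\lambda(S)}\geq\frac{9^{1-n}}{16}\,v_-(\omega).\end{equation}

On the other hand, the function $g:=\log(|\ell-b|/7)$ is plurisubharmonic, its $L^1$ norm on $B(0,\,4)$ is bounded in terms of $n$ only, and $g\leq -L$ on $S$. Fact \ref{Fact:CLN} gives
\begin{equation}\label{eqn:mass-upper}L\int_S(\ddb w)^n\leq\int_{B(0,\,3)}|g|\,(\ddb w)^n\leq C_n\,M^n.\end{equation}
From (\ref{eqn:mass-lower}) and (\ref{eqn:mass-upper}) we get $M\geq c_n\,(v_-(\omega)L)^{1/n}$ with $c_n>0$. Since $\varphi(F(v))\leq -M+25A$, the chart is deep. \hfill $\Box$

\vspace{2ex}

Deep charts can also be obtained from a manifold dominated by $X$.

\begin{Lem}\label{Lem:meromorphic} Let $p:X\dashrightarrow Z$ be a dominant meromorphic map to an $n$-dimensional compact Hermitian manifold $(Z,\,\omega_Z)$ with $v_-(\omega_Z)>0$. Then there is a non-empty open subset $U\subset X$ such that every chart with values in $U$ is deep.
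\end{Lem}

\noindent {\it Proof.} By Hironaka's theorem, there is a composition $\pi:\widetilde X\to X$ of blow-ups with smooth centres such that $\tilde p:=p\circ\pi$ is holomorphic. There is an effective exceptional divisor $D$ with ${\cal O}(-D)$ relatively ample. Let $s_D$ be the canonical section of ${\cal O}(D)$. For a suitable fibre metric and suitable constants $k,A>0$, the function $\chi:=k\log|s_D|^2$ satisfies
$$\chi\leq 0 \hspace{4ex}\mbox{and}\hspace{4ex} A\,\pi^\star\omega+\ddb\chi\geq\tilde p^{\,\star}\omega_Z.$$
Let $U$ be a small open set over which $\pi$ is an isomorphism and on which $p$ is an embedding. If $F$ takes its values in $U$, then $p\circ F$ is a chart of $Z$, and it is deep by Proposition \ref{Prop:deep}.

Let $\psi$ be a normalised potential on $Z$. The function $(\psi\circ\tilde p+\chi)/A$ is non-positive and $\pi^\star\omega$-plurisubharmonic. It therefore descends to an $\omega$-plurisubharmonic function $\varphi'$ on $X$. By Fact \ref{Fact:integrability}, $\psi$ is bounded in $L^1(Z)$. So the mean of $\varphi'\circ F$ on $B(0,\,1)$ is at least $-C$, with $C$ independent of $\psi$, and in particular $\sup_X\varphi'\geq -C$. The normalised potential $\varphi:=\varphi'-\sup_X\varphi'$ thus satisfies
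$$\varphi\circ F\leq\frac{1}{A}\,\psi\circ p\circ F+C.$$
It follows that $F$ is deep. \hfill $\Box$

\subsection{The trace estimate}\label{subsection:trace}

We now show that a potential cannot be very negative near a hypersurface of large area. The hypersurface is allowed to be strongly distorted.

\begin{Def}\label{Def:sheet} Let $s>0$ and $\delta:=e^{-s}$. An {\bf $s$-sheet} in $X$ is a triple $(H,\,E,\,\Phi)$ consisting of a hyperplane $H\subset\C^n$, a bounded Borel set $E\subset H$ and an {\bf injective} holomorphic map $\Phi:E^\delta\to X$ such that
$$e^{-s}\beta\leq\Phi^\star\omega\leq e^s\beta \hspace{3ex}\mbox{on}\hspace{1ex} E^\delta.$$
Its {\bf area} is $\int_E\Phi^\star\omega_{n-1}$.
\end{Def}

\begin{Prop}\label{Prop:trace} There are constants $s_0,\,C_0\geq 1$, depending only on $(X,\,\omega)$, with the following property. Let $s\geq s_0$, $L\geq 1$ and $t\geq C_0s$, and let $(H,\,E,\,\Phi)$ be an $s$-sheet. Suppose that some normalised potential $\varphi$ satisfies
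$$\varphi(\Phi(v))\leq -t \hspace{4ex}\mbox{whenever}\hspace{2ex} v\in E^\delta \hspace{1ex}\mbox{and}\hspace{1ex} \dist(v,\,H)<e^{-L}.$$
Then
$$\int_E\Phi^\star\omega_{n-1}\leq C_0\,\frac{L}{t}.$$
\end{Prop}

\noindent {\it Proof.} In this proof, $C$ and $c$ denote positive constants depending only on $(X,\,\omega)$. We increase $s_0$ whenever necessary.

\vspace{1ex}

$\bullet$ {\it The form $\Phi^\star\omega$ varies slowly.} For $v\in E^\delta$, let $\omega^v$ be the constant form on $\C^n$ that equals $\Phi^\star\omega$ at $v$. Fix a finite atlas of $X$ in which $\omega$ is comparable to the Euclidean metric and has bounded derivatives.

If $v\in E$, the set $\Phi(B(v,\,\delta))$ has diameter at most $Ce^{-s/2}$, so it lies in one member of the atlas. In those coordinates, $|D\Phi|\leq Ce^{s/2}$ on $B(v,\,\delta)$. The Cauchy estimates give $|D^2\Phi|\leq Ce^{3s/2}$ on $B(v,\,\delta/2)$. On this smaller ball, the first derivatives of the coefficients of $\Phi^\star\omega$ are therefore at most $Ce^{2s}$. Since $\omega^v\geq e^{-s}\beta$, we get
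\begin{equation}\label{eqn:slow}\frac{1}{2}\,\omega^v\leq\Phi^\star\omega\leq 2\,\omega^v \hspace{4ex}\mbox{on}\hspace{1ex} B(v,\,e^{-4s}), \hspace{2ex}\mbox{for every}\hspace{1ex} v\in E.\end{equation}

\vspace{1ex}

$\bullet$ {\it A covering of $E$.} Put $\varepsilon:=e^{-5s}$. For $v\in E$ and $a>0$, let $Q_v(a)$ be the open ball of centre $v$ and radius $a\sqrt{n}\,\varepsilon$ for the metric $\omega^v$. Then $Q_v(3)\subset B(v,\,e^{-4s})$.

Choose a maximal family of points $v_1,\dots,v_N\in E$ such that the sets $Q_{v_j}(1)$ are pairwise disjoint. It is finite because $E$ is bounded and the volumes of these sets are bounded below. For every $v\in E$, the set $Q_v(1)$ meets some $Q_{v_j}(1)$. Applying (\ref{eqn:slow}) twice at a common point gives $\omega^{v_j}\leq 4\,\omega^v$, hence $v\in Q_{v_j}(3)$. Thus the sets $Q_{v_j}(3)$ cover $E$, and (\ref{eqn:slow}) yields
\begin{equation}\label{eqn:covering}\int_E\Phi^\star\omega_{n-1}\leq C\,N\,\varepsilon^{2n-2}.\end{equation}

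\vspace{1ex}

$\bullet$ {\it The mass in one cell.} Fix $j$. Choose a linear isometry $A_j:(\C^n,\,\beta)\to(\C^n,\,\omega^{v_j})$ that maps $\{z_n=0\}$ onto $H-v_j$, and define
$$\Psi_j:\D^n\longrightarrow X, \hspace{4ex} \Psi_j(z):=\Phi(v_j+\varepsilon A_jz).$$
The image of $\Psi_j$ lies in $\Phi(Q_{v_j}(1))$, and
\begin{equation}\label{eqn:cell}\frac{\varepsilon^2}{2}\,\beta\leq\Psi_j^\star\omega\leq 2\varepsilon^2\beta.\end{equation}
Moreover, $\dist(v_j+\varepsilon A_jz,\,H)\leq\varepsilon e^{s/2}|z_n|\leq|z_n|$. Consequently, the function
$$u:=\varphi\circ\Psi_j+2\varepsilon^2(|z|^2-n)$$
is plurisubharmonic and negative on $\D^n$, and $u\leq -t$ where $|z_n|<e^{-L}$.

By Fact \ref{Fact:integrability} and (\ref{eqn:cell}), the mean of $\exp(-\alpha\,\varphi\circ\Psi_j)$ on $\D^n$ is at most $C\varepsilon^{-2n}$. By the convexity of the exponential, the mean of $u$ is then at least $-Cs$. This is at least $-t/2$ if $C_0$ is large enough.

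Let $U(\zeta)$ be the mean of $u(\cdot,\,\zeta)$ on $\D^{n-1}$. It is a subharmonic function on $\D$. Let $\nu$ be its Riesz measure and $m(r)$ its mean on the circle $|\zeta|=r$. The function $m$ is continuous and non-decreasing, with $m(e^{-L})\leq -t$ and $m(1^-)\geq -t/2$. Jensen's formula gives
$$\frac{t}{2}\leq m(1^-)-m(e^{-L})=\int_{e^{-L}}^1\nu(\{|\zeta|<r\})\,\frac{dr}{r}\leq L\,\nu(\D).$$
Up to a constant depending on $n$, the number $\nu(\D)$ is the mass of the measure $\partial^2u/\partial z_n\partial\bar z_n$ on $\D^n$. As $\ddb u\geq 0$, this measure is dominated by the trace of $\ddb u$. Hence
\begin{equation}\label{eqn:cell-mass}\int_{\D^n}\ddb u\wedge\beta_{n-1}\geq c\,\frac{t}{L}.\end{equation}

\vspace{1ex}

$\bullet$ {\it Summation over the cells.} Fix a Gauduchon metric $\gamma\geq\omega$ (Fact \ref{Fact:Gauduchon}) and consider the positive current $T:=4\omega+\ddb\varphi$. By (\ref{eqn:cell}), we have $\Psi_j^\star T\geq\ddb u\geq 0$ and $\Psi_j^\star\gamma\geq\varepsilon^2\beta/2$. The sets $\Psi_j(\D^n)$ are pairwise disjoint because $\Phi$ is injective. Using (\ref{eqn:cell-mass}) and then $\partial\bar\partial\gamma_{n-1}=0$, we get
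$$c\,N\,\varepsilon^{2n-2}\,\frac{t}{L}\leq\int_XT\wedge\gamma_{n-1}=4\int_X\omega\wedge\gamma_{n-1}.$$
In view of (\ref{eqn:covering}), this is the desired estimate. \hfill $\Box$

\subsection{Propagation along entire curves}\label{subsection:propagation}

The two previous subsections combine into the following area bound.

\begin{Prop}\label{Prop:area} Let $F$ be a {\bf deep} chart and let $B\geq 1$. There is a constant $C\geq 2$, depending only on $X$, $\omega$, $F$ and $B$, with the following property.

Let $R\geq C$ and let $(H,\,E,\,\Phi)$ be an $s$-sheet with $s_0\leq s\leq BR$. Suppose that, for every $v\in E^\delta$, there is a holomorphic map $h:\C\to X$ such that:

\vspace{1ex}

(a)\, $h^\star\omega\leq B\,i\,d\zeta\wedge d\bar\zeta$ on $\C$;

\vspace{1ex}

(b)\, $\Phi(v)=h(\zeta_0)$ for some $\zeta_0$ with $|\zeta_0|\leq R$;

\vspace{1ex}

(c)\, if $|\zeta|\leq 1/B$, then $h(\zeta)=F(v')$ for some $v'$ with $|v'|<1$ and $\dist(v',\,H)\leq\dist(v,\,H)$.

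\vspace{1ex}

\noindent Then
$$\int_E\Phi^\star\omega_{n-1}\leq C\,R^{2n-2}(\log R)^n.$$
\end{Prop}

\noindent {\it Proof.} With $c$ as in Definition \ref{Def:deep}, put
$$M:=(4B+1)\,R^2\,\frac{\log(2BR)}{\log 2} \hspace{4ex}\mbox{and}\hspace{4ex} L:=\bigg(\frac{M}{c}+\frac{1}{c^2}\bigg)^n.$$
There is a normalised potential $\varphi$ such that $\varphi(F(v'))\leq -M$ whenever $|v'|<1$ and $\dist(v',\,H)<e^{-L}$.

Let $v\in E^\delta$ satisfy $\dist(v,\,H)<e^{-L}$ and let $h$ be the corresponding curve. By (a), the function
$$u(\zeta):=\varphi(h(\zeta))+B\,(|\zeta|^2-4R^2)$$
is subharmonic or identically $-\infty$. It is non-positive for $|\zeta|\leq 2R$. By (c), it is at most $-M$ for $|\zeta|\leq 1/B$. The three circles theorem gives
$$u(\zeta)\leq -M\,\frac{\log 2}{\log(2BR)}=-(4B+1)\,R^2, \hspace{5ex} |\zeta|\leq R.$$
By (b), this implies $\varphi(\Phi(v))\leq -R^2$.

If $R\geq C_0B$, Proposition \ref{Prop:trace} applies with $t=R^2$. It bounds the area by $C_0L/R^2$, which has the stated order of magnitude. \hfill $\Box$

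\section{Holomorphic flows and the positive volume property}\label{section:flows}

Let $\xi$ be a holomorphic vector field on $X$ and let $(g_z)_{z\in\C}$ be its flow. We call a chart $F$ a {\it flow box} if $F_\star(\partial/\partial v_1)=\theta\,\xi$ for some constant $\theta>0$. There are arbitrarily small flow boxes centred at any point where $\xi\neq 0$.

\begin{The}\label{The:flows} Let $F$ be a deep flow box, for instance any flow box if $X$ has the {\bf positive volume property}. There is a constant $C$ such that
$$\int_{H\cap B(0,\,1/2)}(g_z\circ F)^\star\omega_{n-1}\leq C\,|z|^{2n-2}(\log|z|)^n$$
for every $z\in\C$ with $|z|\geq C$ and every hyperplane $H$ parallel to the $v_1$-axis.
\end{The}

\noindent {\it Proof.} Put $R:=|z|$, $E:=H\cap B(0,\,1/2)$ and $\Phi:=g_z\circ F$. The map $\Phi$ is injective.

Choose $A>1$ such that $A^{-1}\omega\leq g_\zeta^\star\omega\leq A\,\omega$ for $|\zeta|\leq 1$. The group law gives
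$$A^{-R-1}\omega\leq g_z^\star\omega\leq A^{R+1}\omega.$$
So, for a large enough constant $B$ and all $R\geq 1$, the triple $(H,\,E,\,\Phi)$ is an $s$-sheet with $s:=BR\geq s_0$, and $E^\delta\subset B(0,\,3/4)$.

For $v\in E^\delta$, take $h(\zeta):=g_\zeta(F(v))$. Condition (a) of Proposition \ref{Prop:area} holds if $B\geq\sup_X|\xi|^2_\omega$. Condition (b) holds with $\zeta_0=z$. Finally, for $|\zeta|\leq\theta/4$ we have
$$h(\zeta)=F(v_1+\zeta/\theta,\,v_2,\dots,v_n),$$
so (c) holds if $B\geq 4/\theta$. \hfill $\Box$

\vspace{2ex}

\noindent {\bf Proof of Theorem \ref{The:suspension}.} Let $X$ be the suspension, let $m:=\dim_\C Y=n-1$ and let $\kappa$ be a K\"ahler metric on $Y$. Suppose that $v_-(\omega)>0$ for some metric $\omega$ on $X$. The vector field $\partial/\partial z$ descends to $X$. By (\ref{eqn:suspension}), its flow satisfies $g_k[z,\,y]=[z,\,\sigma^k(y)]$ for every integer $k$.

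Choose finitely many charts $\phi$ of $Y$ such that the sets $\phi(B')$ cover $Y$, where $B':=B(0,\,1/4)\subset\C^m$. For $\theta>0$ small, each map
$$F(v_1,\,v'):=[\theta v_1,\,\phi(v')], \hspace{5ex} v'=(v_2,\dots,v_n),$$
is a flow box. On $\overline\D\times Y$, the pullback of $\omega$ dominates a positive multiple of $i\,dz\wedge d\bar z+\kappa$. Also, $B(0,\,1/2)$ contains $\{|v_1|<1/4\}\times B'$.

Theorem \ref{The:flows}, applied to the hyperplanes $\{v_j=b\}$ with $2\leq j\leq n$, therefore gives
$$\int_{B'\cap\{v_j=b\}}(\sigma^k\circ\phi)^\star\kappa_{m-1}\leq C\,k^{2m}(\log k)^{m+1}$$
for all large $k$, uniformly in $b$. We integrate with respect to $b$ over the disc of radius $1/4$, then sum over $j$ and over the charts. With a new constant, we get
\begin{equation}\label{eqn:degree}\int_Y(\sigma^{-k})^\star\kappa\wedge\kappa_{m-1}=\int_Y\kappa\wedge(\sigma^k)^\star\kappa_{m-1}\leq C\,k^{2m}(\log k)^{m+1}.\end{equation}

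Let $d_p:=\lim_k\big(\int_Y(\sigma^{-k})^\star\kappa_p\wedge\kappa_{m-p}\big)^{1/k}$ be the dynamical degrees of $\sigma^{-1}$. Then (\ref{eqn:degree}) says that $d_1\leq 1$. The sequence $(d_p)$ is log-concave with $d_0=1$, so $d_p\leq d_1^p\leq 1$ for every $p$. By Gromov's theorem, the entropy of $\sigma^{-1}$ is at most $\max_p\log d_p$ (see [Gro03] and [DS05] for these facts). Thus $\sigma^{-1}$, and hence $\sigma$, has zero entropy. This contradicts the hypothesis. \hfill $\Box$

\section{Complex parallelisable manifolds}\label{section:parallelisable}

Let $(X,\,\omega)$ be as in Theorem \ref{The:parallelisable}. By Wang's theorem [Wan54], $X=\Gamma\backslash G$, where $G$ is a simply connected complex Lie group and $\Gamma$ is a discrete cocompact subgroup. In particular, $G$ is unimodular.

We view the elements of the Lie algebra $\fg$ as holomorphic vector fields on $X$ and those of $\fg^\star$ as holomorphic $1$-forms. The metric $\omega$ is then a Hermitian inner product on $\fg$. An orthonormal basis identifies $\fg$ with $\C^n$.

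\subsection{Link between the function $f_\omega$ and the Lie bracket}\label{subsection:f-bracket}

For $\ell\in\fg^\star$ and any orthonormal basis $e_1,\dots,e_n$ of $\fg$, we have
$$|d\ell|^2=\sum_{j<k}|\ell([e_j,\,e_k])|^2.$$

\begin{Lem}\label{Lem:f} For every $\ell\in\fg^\star$,
\begin{equation}\label{eqn:form-bracket}i\ell\wedge\bar\ell\wedge\ddb\omega_{n-2}=|d\ell|^2\,\omega_n.\end{equation}
Consequently, $\ddb\omega_{n-2}$ is {\bf semi-positive}, the function $f_\omega$ is a non-negative constant, and the mean of $|d\ell|^2$ over the unit sphere of $\fg^\star$ is $f_\omega/n$. Moreover, $f_\omega=0$ if and only if $X$ is a torus.
\end{Lem}

\noindent {\it Proof.} Since $\ell$ is holomorphic, $\ddb(i\ell\wedge\bar\ell)=d\ell\wedge\overline{d\ell}$. The Stokes theorem gives
$$\int_Xi\ell\wedge\bar\ell\wedge\ddb\omega_{n-2}=\int_Xd\ell\wedge\overline{d\ell}\wedge\omega_{n-2}=|d\ell|^2\int_X\omega_n.$$
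The first integrand is invariant, hence a constant multiple of $\omega_n$. This proves (\ref{eqn:form-bracket}).

Summing over an orthonormal basis $\ell_1,\dots,\ell_n$ of $\fg^\star$, we find $f_\omega=\sum_j|d\ell_j|^2$. So $f_\omega$ is the trace of the Hermitian form $\ell\mapsto|d\ell|^2$, which gives the value of the mean. This trace vanishes exactly when every holomorphic $1$-form is closed, that is, when $\fg$ is abelian and $X$ is a torus. \hfill $\Box$

\vspace{2ex}

This agrees with the three values of $f_\omega$ computed in [Pop22].

We shall compute areas as follows. Let $\Phi$ be a local biholomorphism from an open subset of $\C^n$ to $X$ and let $J_v:\C^n\to\fg$ be its differential at $v$. If $\ell$ is a linear form of norm $1$ on $\C^n$, then $i\ell\wedge\bar\ell\wedge\Phi^\star\omega_{n-1}=|\ell\circ J_v^{-1}|^2\,\Phi^\star\omega_n$. Hence
\begin{equation}\label{eqn:density}\Phi^\star\omega_{n-1}=|\det J_v|^2\,|\ell\circ J_v^{-1}|^2\,\beta_{n-1} \hspace{4ex}\mbox{in restriction to}\hspace{1ex}\ker\ell.\end{equation}

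\subsection{The nilpotent case}\label{subsection:nilpotent}

Suppose that $\fg$ is nilpotent. We identify $G$ with $\fg=\C^n$ by the exponential map. The group law $*$ is then polynomial, the Haar measure is the Lebesgue measure, and
$$(zv)*(z'v)=(z+z')\,v, \hspace{5ex} z,z'\in\C,\hspace{1ex} v\in\fg.$$
Let $\Phi:\fg\to X$ be the quotient map. Its differential at $v$ is the unipotent operator
$$J_v=\sum_{k\geq 0}\frac{(-\ad v)^k}{(k+1)!}.$$
Its inverse is a polynomial in $v$ of the form
$$J_v^{-1}=\mbox{Id}+\frac{1}{2}\ad v+(\mbox{terms of degree}\geq 2).$$

For $\ell\in\fg^\star$ of norm $1$ and $R\geq 8$, put
$$D_\ell:=\{v\in\ker\ell\,\mid\,R/4\leq|v|\leq R/2\}.$$
The first observation is that the form $\ddb\omega_{n-2}$ forces excess area.

\begin{Lem}\label{Lem:excess} There is a constant $c_n>0$, depending only on $n$, such that
$$\int_{D_\ell}\Phi^\star\omega_{n-1}\geq c_n\,R^{2n}\,\frac{i\ell\wedge\bar\ell\wedge\ddb\omega_{n-2}}{\omega_n}.$$
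In particular, the mean of the left-hand side over the unit sphere of $\fg^\star$ is at least $c_nf_\omega R^{2n}/n$.
\end{Lem}

\noindent {\it Proof.} By (\ref{eqn:density}), the left-hand side is $\int_{D_\ell}|\ell\circ J_v^{-1}|^2\,\beta_{n-1}$. The set $D_\ell$ is invariant under the unitary group of $\ker\ell$. So the homogeneous components of the polynomial map $v\mapsto\ell\circ J_v^{-1}$ are mutually orthogonal on it. We keep only the component of degree one, which is $\frac{1}{2}\,\ell([v,\,\cdot\,])$.

Choose an orthonormal basis $e_1,\dots,e_n$ of $\fg$ whose first $n-1$ vectors span $\ker\ell$. In the corresponding coordinates, $\int_{D_\ell}v_j\bar v_k\,\beta_{n-1}=4c_nR^{2n}\delta_{jk}$ for $j,k\leq n-1$, with $c_n>0$. Therefore
$$\int_{D_\ell}\Phi^\star\omega_{n-1}\geq c_nR^{2n}\sum_{j=1}^{n-1}\sum_{k=1}^n|\ell([e_j,\,e_k])|^2\geq c_nR^{2n}\,|d\ell|^2.$$
Both statements now follow from Lemma \ref{Lem:f}. \hfill $\Box$

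\vspace{2ex}

This area is counted with multiplicity, whereas Proposition \ref{Prop:area} requires injectivity. We next show that, for a well-chosen $\ell$, very little has to be removed.

\begin{Lem}\label{Lem:separation} There is a constant $K_0>0$ with the following property. For every large enough $R$, there exist $\ell\in\fg^\star$ of norm $1$ and a Borel set $E\subset D_\ell$ such that $(\ker\ell,\,E,\,\Phi)$ is a $(K_0\log R)$-sheet and
$$\int_E\Phi^\star\omega_{n-1}\geq\frac{c_n}{n}\,f_\omega\,R^{2n}-1.$$
\end{Lem}

\noindent {\it Proof.} Let $\Gamma_R$ be the set of $a\in\Gamma\setminus\{0\}$ of the form $a=v'*(-v)$ with $|v|,|v'|\leq R$. For non-zero vectors $a$ and $v$, put $\vartheta(a,\,v):=\dist(a/|a|,\,\C v)$.

\vspace{1ex}

$\bullet$ {\it Polynomial bounds.} There is a constant $K\geq 1$ such that, for all $R\geq 8$, all $a\in\Gamma_R$ and all $v,v'$ of norm at most $R$:

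\vspace{1ex}

(i)\, $R^{-K}\beta\leq\Phi^\star\omega\leq R^K\beta$ at $v$;

\vspace{1ex}

(ii)\, $|a*v-a*v'|\leq R^K\,|v-v'|$;

\vspace{1ex}

(iii)\, $\Gamma_R$ has at most $R^K$ elements;

\vspace{1ex}

(iv)\, $\dist(a*v,\,\C v)\geq R^{-K}\,\vartheta(a,\,v)$ if $v\neq 0$.

\vspace{1ex}

\noindent Indeed, $J_v$, $J_v^{-1}$ and $*$ are polynomial, and $|a|$ is bounded by a power of $R$. This gives (i) and (ii).

For (iii), fix a small ball $U$ about $0$ whose translates $a*U$, $a\in\Gamma$, are pairwise disjoint. They all have the same volume, and those with $a\in\Gamma_R$ lie in a ball whose radius is a power of $R$.

For (iv), let $zv$ be the orthogonal projection of $a*v$ onto $\C v$. The norms of both $a*v$ and $zv$ are bounded by a power of $R$. The polynomial map $w\mapsto w*(-v)$ sends $a*v$ to $a$ and $zv$ to $(z-1)v$. Hence
$$|a|\,\vartheta(a,\,v)\leq|a-(z-1)v|\leq R^{K'}\,|a*v-zv|=R^{K'}\dist(a*v,\,\C v)$$
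for some constant $K'$. Since $\Gamma$ is discrete, $|a|$ is bounded below, and (iv) follows.

\vspace{1ex}

$\bullet$ {\it The set to be removed.} Put $N:=(n+2)K+n$, and define
$$Z_\ell:=\{v\in D_\ell\,\mid\,|\ell(a*v)|\leq R^{-N}\hspace{1ex}\mbox{for some}\hspace{1ex} a\in\Gamma_R\}.$$
Choose $\ell$ uniformly at random in the unit sphere of $\fg^\star$, and then $v$ uniformly in $D_\ell$. The law of the pair $(\ell,\,v)$ is invariant under the unitary group. So $v/|v|$ is uniformly distributed and, given $v$, the form $\ell$ is uniformly distributed on the unit sphere of the annihilator of $v$.

Recall that, if $x$ is uniformly distributed on the unit sphere of $\C^d$ with $d\geq 2$, then $|x_1|^2>r$ with probability $(1-r)^{d-1}$ for $0\leq r\leq 1$. Taking $d=n-1$ and $d=n$, respectively, and using $n\geq 3$, we get for every $w\in\fg$, $\eta>0$ and $a\neq 0$:
$$\mathbb{P}\big(|\ell(w)|\leq\eta\ \big|\ v\big)\leq\frac{(n-2)\,\eta^2}{\dist(w,\,\C v)^2} \hspace{4ex}\mbox{and}\hspace{4ex} \mathbb{E}\big(\vartheta(a,\,v)^{-2}\big)=\frac{n-1}{n-2}.$$
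Together with (iii) and (iv), these give
$$\mathbb{P}(v\in Z_\ell)\leq(n-1)\,R^{3K-2N}.$$
By (i), the area density is at most $R^{(n-1)K}$, while the Euclidean area of $D_\ell$ is a constant times $R^{2n-2}$. So the mean over $\ell$ of $\int_{Z_\ell}\Phi^\star\omega_{n-1}$ is $O(R^{(n+2)K+2n-2-2N})$, which is at most $1$ for large $R$.

By Lemma \ref{Lem:excess}, there is then some $\ell$ for which $E:=D_\ell\setminus Z_\ell$ has the required area.

\vspace{1ex}

$\bullet$ {\it Injectivity.} Put $K_0:=N+K+1$ and $\delta:=R^{-K_0}$. Then $E^\delta\subset\{1\leq|v|\leq R\}$, so (i) gives the metric bounds of Definition \ref{Def:sheet}.

Suppose that $w\neq w'$ are points of $E^\delta$ with $\Phi(w)=\Phi(w')$. Then $w'=a*w$ for some $a\in\Gamma_R$. Pick $v\in E$ with $|v-w|<\delta$. By (ii),
$$|\ell(a*v)|\leq|\ell(w')|+R^K\delta\leq(1+R^K)\,\delta\leq R^{-N}.$$
This contradicts $v\notin Z_\ell$. \hfill $\Box$

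\begin{Prop}\label{Prop:nilpotent} If $\fg$ is {\bf nilpotent} and $f_\omega>0$, every non-empty open subset of $X$ contains the image of a chart that is not deep.
\end{Prop}

\noindent {\it Proof.} After replacing $\Gamma$ with a conjugate, we may assume that the open set contains $\Phi(0)$. For $\theta\in(0,\,1)$ small, $F(v):=\Phi(\theta v)$ is a chart with values in that set. Suppose that it is deep.

Take $\ell$ and $E$ from Lemma \ref{Lem:separation} and put $H:=\ker\ell$. For $v\in E^\delta$, we have $1\leq|v|\leq R$. Consider the curve
$$h(\zeta):=\Phi\bigg(\zeta\,\frac{v}{|v|}\bigg).$$
It is an orbit of a vector field of constant length $1$, so $h^\star\omega=i\,d\zeta\wedge d\bar\zeta$. Also $h(|v|)=\Phi(v)$. If $|\zeta|\leq\theta/2$, then $h(\zeta)=F(v')$ with $v':=\zeta v/(\theta|v|)$. This point satisfies $|v'|<1$ and $|\ell(v')|\leq|\ell(v)|$.

Thus Proposition \ref{Prop:area} applies with $B=2/\theta$ for all large $R$. It gives
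$$\frac{c_n}{n}\,f_\omega\,R^{2n}-1\leq C\,R^{2n-2}(\log R)^n,$$
with $C$ independent of $R$. Letting $R\to+\infty$, we get $f_\omega=0$, a contradiction. \hfill $\Box$

\subsection{The non-nilpotent case}\label{subsection:non-nilpotent}

Here the growth is exponential and a single flow suffices.

\begin{Prop}\label{Prop:non-nilpotent} If $\fg$ is {\bf not nilpotent}, every non-empty open subset of $X$ contains the image of a chart that is not deep.
\end{Prop}

\noindent {\it Proof.} By Engel's theorem, there are $\xi,\eta\in\fg$ and $\nu\in\C\setminus\{0\}$ such that $|\eta|=1$ and $[\xi,\,\eta]=\nu\,\eta$. In particular, $\xi$ and $\eta$ are linearly independent.

The flow $g_z$ of $\xi$ is the right translation by $\exp(z\xi)$. Its differential, seen as an endomorphism of $\fg$, is $e^{-z\ad\xi}$. The determinant of this endomorphism has modulus $1$ because $G$ is unimodular.

Let $F$ be a flow box for $\xi$ with values in the given open set and let $J_v:\C^n\to\fg$ be its differential. Choose a linear form $\ell$ of norm $1$ on $\C^n$ that vanishes on the $v_1$-axis but not on $J_0^{-1}\eta$. Put $E:=\ker\ell\cap B(0,\,1/2)$. Formula (\ref{eqn:density}) gives
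\begin{eqnarray*}\int_E(g_z\circ F)^\star\omega_{n-1} & = & \int_E|\det J_v|^2\,|\ell\circ J_v^{-1}\circ e^{z\ad\xi}|^2\,\beta_{n-1} \\
 & \geq & |e^{\nu z}|^2\int_E|\det J_v|^2\,|\ell(J_v^{-1}\eta)|^2\,\beta_{n-1}.\end{eqnarray*}
The last integral is positive and independent of $z$. So the area grows exponentially along the ray $\nu z>0$. By Theorem \ref{The:flows}, $F$ is not deep. \hfill $\Box$

\vspace{2ex}

\noindent {\bf Proof of Theorem \ref{The:parallelisable}.} Suppose that $X$ is not a torus. Then $f_\omega>0$ by Lemma \ref{Lem:f}. By Propositions \ref{Prop:nilpotent} and \ref{Prop:non-nilpotent}, no open set $U$ as in Lemma \ref{Lem:meromorphic} exists. This proves (ii).

Taking $Z=X$ in (ii), we see that the positive volume property forces $X$ to be a torus. Conversely, on a torus $\omega$ is K\"ahler, so $v_-(\omega)=\int_X\omega^n>0$. The remaining equivalence in (i) is part of Lemma \ref{Lem:f}. \hfill $\Box$

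\section{Examples and further applications}\label{section:applications}

\subsection{Example of a simply connected threefold}\label{subsection:simply-connected}

The Iwasawa manifold is $X=\Gamma\backslash G$, where $\Gamma=\Z[i]^3$ and $G$ is $\C^3$ with the product
$$a\cdot z=(a_1+z_1,\,a_2+z_2,\,a_3+z_3+a_1z_2).$$
The map $\iota(z):=(iz_1,\,iz_2,\,-z_3)$ is an automorphism of $G$ of order $4$ that preserves $\Gamma$. Let $Z$ be a resolution of singularities of $X/\langle\iota\rangle$. By (ii) of Theorem \ref{The:parallelisable}, $Z$ does not have the positive volume property.

The space $X/\langle\iota\rangle$ is the quotient of $\C^3$ by the properly discontinuous group generated by the maps $z\mapsto a\cdot\iota(z)$ with $a\in\Gamma$. Each of these maps has a fixed point, given by
$$z_1=\frac{a_1}{1-i}, \hspace{4ex} z_2=\frac{a_2}{1-i}, \hspace{4ex} z_3=\frac{a_3+ia_1z_2}{2}.$$
By Armstrong's theorem [Arm68], the fundamental group of such an orbit space is the quotient of the acting group by the subgroup generated by the elements having a fixed point. So it is trivial here. Resolving quotient singularities does not change the fundamental group ([Kol93, Theorem 7.8]). Hence $Z$ is simply connected, which proves (a) of Corollary \ref{Cor:examples}.

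\subsection{The range of the volumes on threefolds}\label{subsection:range}

In dimension three, the set of all the volumes can be determined. The upper bound below is known (cf. [AGL23]).

\begin{Prop}\label{Prop:range} Let $\omega$ be a Gauduchon metric on a compact connected complex threefold $X$ such that $\ddb\omega\geq 0$ and $v_-(\omega)=0$. This applies to every invariant metric on a complex parallelisable threefold that is not a torus. Then
$$\bigg\{\int_X\omega_\varphi^3\ \bigg|\ \varphi\in C^\infty(X,\,\R),\ \omega_\varphi>0\bigg\}=\bigg(0,\,\int_X\omega^3\bigg].$$
In particular, $X$ has the {\bf bounded mass property}.
\end{Prop}

\noindent {\it Proof.} Expanding $\omega_\varphi^3$, and using the Stokes theorem and $\partial\bar\partial\omega^2=0$, we get
$$\int_X\omega_\varphi^3=\int_X\omega^3-3\int_Xi\partial\varphi\wedge\bar\partial\varphi\wedge\ddb\omega\leq\int_X\omega^3.$$
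The admissible functions $\varphi$ form a convex set, so the volumes form an interval of positive numbers. Its maximum is attained at $\varphi=0$ and its infimum is $0$.

An invariant metric is Gauduchon because $\ddb\omega^2$ is an invariant form of top degree with zero integral. The other two hypotheses follow from Lemma \ref{Lem:f} and Theorem \ref{The:parallelisable}. \hfill $\Box$

\subsection{Example of a balanced $\partial\bar\partial$-threefold}\label{subsection:ddbar}

Let $Y:=\C^2/\Z[i]^2$ and let $\sigma$ be induced by the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Its eigenvalues are $e^{\pm a}$ with $a>0$, so $\sigma$ has positive entropy. Choose linear coordinates in which $\sigma(w_1,\,w_2)=(e^aw_1,\,e^{-a}w_2)$.

For $b>0$, let $X_b$ be the quotient of $\C\times Y$ by the identifications
$$(z+a,\,w)\sim(z,\,\sigma(w)) \hspace{4ex}\mbox{and}\hspace{4ex} (z+ib,\,w)\sim(z,\,w).$$
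After rescaling $z$, this is a suspension of $\sigma$. By Theorem \ref{The:suspension}, it does not have the positive volume property.

The form $dz\wedge dw_1\wedge dw_2$ descends to $X_b$ and trivialises the canonical bundle. With $x:=\mbox{Re}\,z$, the metric
$$\omega:=i\,dz\wedge d\bar z+e^{2x}\,i\,dw_1\wedge d\bar w_1+e^{-2x}\,i\,dw_2\wedge d\bar w_2$$
also descends. A direct computation gives
$$d\omega^2=0 \hspace{4ex}\mbox{and}\hspace{4ex} \ddb\omega=\omega\wedge i\,dz\wedge d\bar z\geq 0.$$
Thus $\omega$ is balanced, with $\rho_\omega=i\,dz\wedge d\bar z$ and $f_\omega=2$. By Proposition \ref{Prop:range}, $X_b$ has the bounded mass property.

Finally, $X_b$ is the completely solvable Nakamura manifold. Angella and Kasuya [AK17] proved that it satisfies the $\partial\bar\partial$-lemma when $b\notin\pi\Z$. This proves (b) of Corollary \ref{Cor:examples}.

\subsection{Volumes of Gauduchon metrics}\label{subsection:Gauduchon-volumes}

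We end with a consequence that holds on all the manifolds above and does not mention potentials.

\begin{Cor}\label{Cor:Gauduchon} If $v_-(\omega)=0$, the {\bf Gauduchon} metrics $\gamma$ on $X$ satisfying $\int_X\omega\wedge\gamma^{n-1}=1$ have {\bf unbounded volumes} $\int_X\gamma^n$.
\end{Cor}

\noindent {\it Proof.} Given a smooth $\varphi$ with $\omega_\varphi>0$, let $\gamma=e^u\omega_\varphi$ be the Gauduchon metric in its conformal class with the stated normalisation. The Stokes theorem and H\"older's inequality give
$$1=\int_X\omega_\varphi\wedge\gamma^{n-1}=\int_Xe^{(n-1)u}\,\omega_\varphi^n\leq\bigg(\int_X\gamma^n\bigg)^{\frac{n-1}{n}}\bigg(\int_X\omega_\varphi^n\bigg)^{\frac{1}{n}}.$$
The last factor can be made arbitrarily small. \hfill $\Box$

\section{Appendix: Standard results}\label{section:Appendix}

We collect the analytic results quoted in the text. Here $(X,\,\omega)$ is an $n$-dimensional compact connected Hermitian manifold with $n\geq 2$.

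\begin{Fact}\label{Fact:Gauduchon} {\rm ([Gau77])} Every conformal class of Hermitian metrics on $X$ contains a metric $\gamma$ with $\partial\bar\partial\gamma^{n-1}=0$, unique up to a positive constant factor.
\end{Fact}

\begin{Fact}\label{Fact:TW} {\rm ([TW10])} For every $C^\infty$ volume form $\mu>0$ on $X$, there are a constant $V>0$ and a $C^\infty$ function $\varphi$ such that $\omega_\varphi>0$, $\sup_X\varphi=0$ and $\omega_\varphi^n=V\mu$.
\end{Fact}

\begin{Fact}\label{Fact:CLN} {\rm (Chern-Levine-Nirenberg inequality, [Dem12, III, Proposition 3.11])} There is a constant $C_n$ such that, for all plurisubharmonic functions $g$ and $w$ on $B(0,\,5)\subset\C^n$ with $w$ bounded,
$$\int_{B(0,\,3)}|g|\,(\ddb w)^n\leq C_n\,\|g\|_{L^1(B(0,\,4))}\,\|w\|^n_{L^\infty(B(0,\,5))}.$$
\end{Fact}

\begin{Fact}\label{Fact:integrability} There are constants $\alpha,\,C>0$ such that $\int_Xe^{-\alpha\varphi}\,\omega^n\leq C$ for every normalised potential $\varphi$. In particular, the normalised potentials are bounded in $L^1(X)$.
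\end{Fact}

The last statement is [Tia87, Proposition 2.1] in the K\"ahler case, and the closedness of $\omega$ is not needed. Indeed, on a coordinate ball, $\varphi+A|z|^2$ is plurisubharmonic for a constant $A$ independent of $\varphi$. The compactness theorem for subharmonic functions, the connectedness of $X$ and the condition $\sup_X\varphi=0$ then give a uniform $L^1$ bound. H\"ormander's local estimate [H\"or90, Proposition 4.4.5], applied on a finite covering by balls, gives the exponential bound.

\vspace{3ex}

\noindent {\bf References.} \\

\noindent [AGL23]\, D. Angella, V. Guedj, C. H. Lu --- {\it Plurisigned Hermitian Metrics} --- Trans. Amer. Math. Soc. {\bf 376} (2023), 4631-4659.

\vspace{1ex}

\noindent [AK17]\, D. Angella, H. Kasuya --- {\it Bott-Chern Cohomology of Solvmanifolds} --- Ann. Global Anal. Geom. {\bf 52} (2017), 363-411.

\vspace{1ex}

\noindent [Arm68]\, M. A. Armstrong --- {\it The Fundamental Group of the Orbit Space of a Discontinuous Group} --- Proc. Cambridge Philos. Soc. {\bf 64} (1968), 299-301.

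\vspace{1ex}

\noindent [AT84]\, H. Alexander, B. A. Taylor --- {\it Comparison of Two Capacities in $\C^n$} --- Math. Z. {\bf 186} (1984), 407-417.

\vspace{1ex}

\noindent [BGL25]\, S. Boucksom, V. Guedj, C. H. Lu --- {\it Volumes of Bott-Chern Classes} --- Peking Math. J. (2025).

\vspace{1ex}

\noindent [Bom70]\, E. Bombieri --- {\it Algebraic Values of Meromorphic Maps} --- Invent. Math. {\bf 10} (1970), 267-287.

\vspace{1ex}

\noindent [Dem12]\, J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, Institut Fourier, Grenoble, 2012.

\vspace{1ex}

\noindent [DS05]\, T.-C. Dinh, N. Sibony --- {\it Green Currents for Holomorphic Automorphisms of Compact K\"ahler Manifolds} --- J. Amer. Math. Soc. {\bf 18} (2005), 291-312.

\vspace{1ex}

\noindent [Gau77]\, P. Gauduchon --- {\it Le th\'eor\`eme de l'excentricit\'e nulle} --- C. R. Acad. Sci. Paris, S\'er. A, {\bf 285} (1977), 387-390.

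\vspace{1ex}

\noindent [GL10]\, B. Guan, Q. Li --- {\it Complex Monge-Amp\`ere Equations and Totally Real Submanifolds} --- Adv. Math. {\bf 225} (2010), 1185-1223.

\vspace{1ex}

\noindent [GL22]\, V. Guedj, C. H. Lu --- {\it Quasi-plurisubharmonic Envelopes 2: Bounds on Monge-Amp\`ere Volumes} --- Algebr. Geom. {\bf 9} (2022), 688-713.

\vspace{1ex}

\noindent [GL23]\, V. Guedj, C. H. Lu --- {\it Quasi-plurisubharmonic Envelopes 3: Solving Monge-Amp\`ere Equations on Hermitian Manifolds} --- J. Reine Angew. Math. {\bf 800} (2023), 259-298.

\vspace{1ex}

\noindent [Gro03]\, M. Gromov --- {\it On the Entropy of Holomorphic Maps} --- Enseign. Math. {\bf 49} (2003), 217-235.

\vspace{1ex}

\noindent [H\"or90]\, L. H\"ormander --- {\it An Introduction to Complex Analysis in Several Variables} --- third edition, North-Holland, Amsterdam, 1990.

\vspace{1ex}

\noindent [Kol93]\, J. Koll\'ar --- {\it Shafarevich Maps and Plurigenera of Algebraic Varieties} --- Invent. Math. {\bf 113} (1993), 177-215.

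\vspace{1ex}

\noindent [Pop22]\, D. Popovici --- {\it Pluriclosed Star Split Hermitian Metrics} --- arXiv e-print, November 2022.

\vspace{1ex}

\noindent [Tia87]\, G. Tian --- {\it On K\"ahler-Einstein Metrics on Certain K\"ahler Manifolds with $C_1(M)>0$} --- Invent. Math. {\bf 89} (1987), 225-246.

\vspace{1ex}

\noindent [Tos15]\, V. Tosatti --- {\it Non-K\"ahler Calabi-Yau Manifolds} --- Contemp. Math. {\bf 644} (2015), 261-277; arXiv:1401.4797.

\vspace{1ex}

\noindent [TW10]\, V. Tosatti, B. Weinkove --- {\it The Complex Monge-Amp\`ere Equation on Compact Hermitian Manifolds} --- J. Amer. Math. Soc. {\bf 23} (2010), 1187-1195.

\vspace{1ex}

\noindent [Wan54]\, H.-C. Wang --- {\it Complex Parallisable Manifolds} --- Proc. Amer. Math. Soc. {\bf 5} (1954), 771-776.

\vspace{1ex}

\noindent [XZ26]\, M. Xia, K. Zhang --- {\it A Counterexample to the Bounded Mass Property} --- arXiv e-print, 2026.

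\end{document}
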